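\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}
\usepackage[margin=1in]{geometry}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem*{cor*}{Corollary}
\theoremstyle{definition}
\newtheorem{rmk}{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cP}{\mathcal P}
\newcommand{\cT}{\mathcal T}
\newcommand{\ep}{\varepsilon}
\newcommand{\lm}{\lambda}
\newcommand{\wh}{\widehat}
\newcommand{\ind}{\mathbf 1}
\newcommand{\ac}{\mathrm{ac}}
\newcommand{\Leb}{\mathrm{Leb}}
\newcommand{\var}{\operatorname{var}}
\newcommand{\ud}{\overline d}
\newcommand{\ld}{\underline d}

\title{A Necessary and Sufficient Condition for the Existence of Gaussian Persistence Exponents}
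\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $f$ be a continuous centered Gaussian stationary process with spectral measure $\rho$, and let $\theta^\ell=-\lim_{T\to\infty}\frac1T\log\P(\inf_{[0,T]}f>\ell)$. Feldheim, Feldheim and Mukherjee proved, under a logarithmic moment condition, that $\theta^\ell$ exists for every $\ell$ when $\rho$ has a positive density at the origin. We prove a converse. If $\rho$ is not purely singular, then $\theta^\ell$ exists and is positive for every $\ell$ if and only if $\rho$ has a finite density at the origin. Moreover, one sufficiently negative level already forces the density to exist, and so does any one level if pairs of intervals are allowed. Vanishing exponents and purely singular measures are characterized in terms of capacity. This determines all continuous processes having a finite exponent at every level. The proofs rest on a variational formula for persistence which holds for every spectral measure.
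\end{abstract}

\section{Introduction}

Let $f=f_\rho$ be a centered Gaussian stationary process (GSP) on $\R$ with continuous sample paths. Its covariance kernel $r$ and its spectral measure $\rho$ are related by
\[
r(t)=\E[f(0)f(t)]=\wh\rho(t)=\int_\R e^{-it\lm}\,d\rho(\lm).
\]
By a \emph{domain} we mean a finite union of disjoint, non-degenerate compact intervals. For a domain $D$ and a level $\ell\in\R$, put
\[
\cP^\ell(D)=\P\Big(\inf_Df>\ell\Big),\qquad \theta^\ell(D)=-\frac1{|D|}\log\cP^\ell(D),\qquad \theta^\ell(T)=\theta^\ell([0,T]).
\]
The \emph{persistence exponent} is $\theta^\ell=\lim_{T\to\infty}\theta^\ell(T)$, provided the limit exists in $[0,\infty]$.

The question of when it exists goes back to Slepian \cite{Sl}. Denote the lower and upper densities of $\rho$ at the origin by
\[
\ld=\liminf_{x\downarrow0}\frac{\rho([-x,x])}{2x},\qquad \ud=\limsup_{x\downarrow0}\frac{\rho([-x,x])}{2x},
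\]
and write $\rho'(0)$ for their common value when they agree. The main theorem of Feldheim, Feldheim and Mukherjee \cite[Thm.~1]{FFM} assumes that $\rho'(0)$ exists in $(0,\infty]$ and that $\int\log^{1+\beta}(2+|\lm|)\,d\rho<\infty$ for some $\beta>0$. It asserts that $\theta^\ell$ then exists and is finite for all $\ell$. If the absolutely continuous part $\rho_\ac$ is non-zero, it also asserts that $\theta^\ell>0$ exactly when $\rho'(0)<\infty$.

The density condition is described in \cite{FFM} as nearly necessary, on the basis of an example. The purpose of this paper is to prove a necessity theorem, and to identify exactly the measures for which the conclusion of \cite{FFM} holds.

\subsection{Main results}

Sample continuity is our only standing assumption.

\begin{thm}\label{thm:main}
Suppose that $\rho_\ac\ne0$. The following are equivalent.
\begin{enumerate}[{\rm(a)}]
\item The density $\rho'(0)$ exists and is finite.
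\item For every $\ell\in\R$, the exponent $\theta^\ell$ exists in $(0,\infty]$.
\item The set of levels at which $\theta^\ell$ exists in $(0,\infty]$ is unbounded from below.
\item For some $\ell\in\R$ and $\theta\in(0,\infty]$, we have $\lim_{T\to\infty}\theta^\ell(TD)=\theta$ for every domain $D$ with at most two components.
\end{enumerate}
When they hold, $\theta^\ell$ is finite if and only if $\rho'(0)>0$ or $\ell<0$.
\end{thm}

For $\rho'(0)>0$ and under the moment condition, (a)$\Rightarrow$(b) is the theorem of \cite{FFM}. The main new content is (c)$\Rightarrow$(a) and (d)$\Rightarrow$(a). Note that (d) may be tested at the classical level $\ell=0$.

To describe the remaining cases, let $\cE(g)=\int|\wh g|^2\,d\rho=\var\int f\,dg$ be the energy of a compactly supported measure $g$, and set
\[
v(D)=\frac{\cE(\ind_D\,dt)}{|D|},\qquad \kappa(D)=|D|\,\min\{\cE(\omega):\ \omega\text{ a probability measure on }D\}.
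\]
Thus $\kappa(D)\le v(D)$, and $|D|/\kappa(D)$ is the \emph{capacity} of $D$. We abbreviate $v(T)=v([0,T])$ and $\kappa(T)=\kappa([0,T])$. If $\rho'(0)$ exists in $[0,\infty]$, then both tend to $2\pi\rho'(0)$ (Lemma~\ref{lem:tangent}).

\begin{thm}\label{thm:deg}
\begin{enumerate}[{\rm(I)}]
\item Let $\rho_\ac\ne0$ and $\ell\in\R$. Then $\theta^\ell$ exists and equals $0$ if and only if $\kappa(T)\to\infty$.
\item Let $\rho_\ac=0$. Then $\theta^\ell=0$ for $\ell<0$. For $\ell>0$, the exponent exists if and only if $\kappa(T)$ has a limit $\kappa\in[0,\infty]$, and then $\theta^\ell=\ell^2/(2\kappa)$. If this limit is positive, then also $\theta^0=0$.
\end{enumerate}
\end{thm}

Together, the two theorems give the following characterization.

\begin{cor*}
A continuous GSP has a finite persistence exponent at every level if and only if at least one of the following holds:
\begin{itemize}
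\item $\rho'(0)$ exists in $(0,\infty)$;
\item $\kappa(T)\to\infty$;
\item $\rho_\ac=0$ and $\kappa(T)$ converges to a positive limit.
\end{itemize}
\end{cor*}

\begin{rmk}\label{rmk:zero}
The condition $\kappa(T)\to\infty$ cannot be replaced by $\rho'(0)=\infty$. In Section~\ref{sec:example} we construct a spectral density with $\ld=0$ and $\ud=\infty$ for which $\theta^\ell=0$ at all levels. So positivity is needed in Theorem~\ref{thm:main}.
\end{rmk}

Our next result measures the failure of convergence at low levels. Let $\cG$ be the closed linear span of $\{f(t)\}$ in $L^2(\P)$. Define the \emph{wall function}
\begin{equation}\label{eq:F}
F(u)=F_\rho(u)=-\lim_{T\to\infty}\frac1T\log\inf_{\xi\in\cG}\E\big[e^\xi;\ f\ge-u\text{ on }[0,T]\big],\qquad u>0,
\end{equation}
with $F(0)=F(0+)$ and $F=\infty$ on $(-\infty,0)$. We shall see that the limit always exists, and that $F$ is convex, non-increasing and determined by $\rho_\ac$. If $\rho_\ac\ne0$, then $a(u):=-F'(u+)$ is positive for all $u>0$.

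\begin{thm}\label{thm:gap}
Suppose that $\rho_\ac\neq0$ and $\ud<\infty$. Then, as $u\to\infty$,
\begin{align*}
\limsup_{T\to\infty}\theta^{-u}(T)&=F(u)-\tfrac12a(u)^2\Big(\liminf_{T\to\infty}v(T)+o(1)\Big),\\
\liminf_{T\to\infty}\theta^{-u}(T)&=F(u)-\tfrac12a(u)^2\Big(\limsup_{T\to\infty}v(T)+o(1)\Big).
\end{align*}
\end{thm}

For a single interval and a single, arbitrary level we obtain the following.

\begin{thm}\label{thm:single}
Suppose that $\rho_\ac\ne0$ or $\ell>0$, and that $\theta^\ell$ exists in $(0,\infty]$. Then $\ud\le57\,\ld<\infty$. Furthermore, $\rho'(0)$ exists under either of the following conditions.
\begin{enumerate}[{\rm(I)}]
\item $\liminf_{t\to\infty}t\,r(t)\ge0$ or $\limsup_{t\to\infty}t\,r(t)\le0$.
\item $\theta^\ell(TD)\to\theta^\ell$ for every domain $D$ with two components.
\end{enumerate}
\end{thm}

\begin{rmk}
We do not know whether (I) and (II) can be dropped, that is, whether $57$ can be replaced by $1$ at every level. By Theorem~\ref{thm:main}, for a given $\rho$ with $\rho_\ac\neq0$ this can be done at all levels below some $\ell_0(\rho)$.
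\end{rmk}

\subsection{Background}

For non-negative kernels, the existence of $\theta^\ell$ follows from Slepian's inequality and subadditivity; see \cite{Sl,DM}. For kernels that change sign, the order of $\log\cP^0([0,T])$ was linked to the behavior of $\rho$ near the origin in \cite{FF,FFN}, and existence was established in \cite{FFM}. More recently, Feldheim, Feldheim and Muirhead \cite{FFMu} found the logarithmic asymptotics, in terms of capacity, for fields with a power-type spectral singularity at the origin. The exponent is zero in that regime.

Several ideas below come from these works. From \cite{FFM} we take smoothing by log-concavity, approximation of the spectral measure, and the negligibility of its singular part. From \cite{FFN} we take the use of restricted invertibility. Splitting the cost of persistence into a shift and a remainder is the guiding principle of \cite{FFN,FFMu}.

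Our substitute for Slepian's inequality is a tilted form of Royen's correlation inequality \cite{Ro}. Nakamura and Tsuji \cite{NT} extended Royen's inequality to centered convex sets, and a tilted version appears in \cite[Cor.~2]{CO}. We claim no novelty for Lemma~\ref{lem:sub}, but include a short proof. At low levels we adapt the proof of the (B)-theorem of Cordero-Erausquin, Fradelizi and Maurey \cite{CFM}. Finally, the equivalence between convergence of $v(T)$ and existence of $\rho'(0)$ is known; see \cite{DU} for sequences.

\subsection{A variational formula for persistence}

Let $H$ be the Cameron--Martin space of $f$. It consists of the continuous functions $h(t)=\E[f(t)\eta]$, $\eta\in\cG$, with norm $\|h\|^2=\E\eta^2$. Define
\[
V^\ell(D)=\inf_{h\in H}\Big\{\tfrac12\|h\|^2+\int_DF(h(t)-\ell)\,dt\Big\},
\]
and write $D_{+L}=D+[-L,L]$ and $D_{-L}=\{t:[t-L,t+L]\subset D\}$. All the results above are derived from the next one, which assumes nothing about $\rho$ at the origin.

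\begin{thm}\label{thm:var}
For every $\ep\in(0,1)$ there is $L=L(\ep,\rho)$ such that, for all $\ell\in\R$ and all domains $D$ whose components are longer than $2L$,
\[
(1-\ep)V^{\ell-\ep}(D_{-L})-\ep|D|\ \le\ -\log\cP^\ell(D)\ \le\ V^{\ell+\ep}(D_{+L})+\ep|D|.
\]
\end{thm}

In particular, under the conditions of Theorem~\ref{thm:main} we will find that $\theta^\ell=\Theta^\ell(2\pi\rho'(0))$, where
\begin{equation}\label{eq:Theta}
\Theta^\ell(c)=\inf_{x\ge0}\Big\{\tfrac12x^2+F(x\sqrt c-\ell)\Big\}\quad(0\le c<\infty),\qquad\Theta^\ell(\infty)=0.
\end{equation}

\subsection{Examples}

Let $0<B\le A$. The ratio $B/A$ may be arbitrarily small.
\begin{enumerate}
\item \textbf{Log-periodic density.} For the density $(A+B\cos\log|\lm|)\ind_{|\lm|\le1}$ we have $\ld,\ud=A\mp B/\sqrt2$. By Theorems~\ref{thm:main} and~\ref{thm:deg}, the exponent fails to exist at every sufficiently negative level.
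\item \textbf{Slowly oscillating density.} For $(A+B\cos\log\log\frac1{|\lm|})\ind_{|\lm|\le1/e}$, both $(A\pm B)\Leb$ are tangent measures in the sense of Section~\ref{sec:tangent}. By Lemma~\ref{lem:Theta} and Proposition~\ref{prop:white}, the exponent exists at no level.
\item \textbf{Rapidly oscillating density.} The density $(A+B\cos\frac1\lm)\ind_{|\lm|\le1}$ is offered as an example of non-existence in Remark~1 of the arXiv version of \cite{FFM}. However, $\int_0^x\cos\frac1\lm\,d\lm=O(x^2)$, so $\rho'(0)=A$ and all exponents exist. The previous example serves the intended purpose.
\end{enumerate}

\subsection{Outline of the paper}

Section~\ref{sec:prelim} collects known tools and facts about tangent measures. Section~\ref{sec:cost} constructs the wall function, and Section~\ref{sec:var} proves Theorem~\ref{thm:var}. Section~\ref{sec:exist} treats existence and Theorem~\ref{thm:deg}. Necessity is proved in Section~\ref{sec:single} (Theorem~\ref{thm:single}) and Section~\ref{sec:low} (Theorems~\ref{thm:gap} and~\ref{thm:main}).

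\section{Preliminaries}\label{sec:prelim}

\subsection{Classical tools}

Let $\gamma$ denote the standard Gaussian measure on $\R^n$. We freely use the Cameron--Martin formula, Pr\'ekopa's theorem, Anderson's inequality, and the fact that a spectral measure dominated by $\rho$ also defines a sample continuous process. We need five further results.

\begin{enumerate}[{\rm(T1)}]
\item (Royen \cite{Ro}.) Symmetric convex sets are positively correlated under $\gamma$. By integration over level sets, so are even log-concave functions.
\item (Borell--TIS.) If $X$ is a bounded centered Gaussian process with variances at most $s^2>0$, then $-\log\P(\sup|X|\le u)\le e^{-u^2/(4s^2)}$ for all large $u$.
\item (\cite{BL} and \cite[Lem.~2]{CFM}.) Let $X$ have a log-concave density with respect to $\gamma$. Then $\operatorname{cov}X\le I$, and $\var\varphi(X)\le\frac12\E|\nabla\varphi(X)|^2$ for polynomials $\varphi$ with $\E\nabla\varphi(X)=0$. In particular, if $\E X=0$ and $\Lambda$ is a symmetric matrix, then
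\[
\var\langle\Lambda X,X\rangle\le2\E|\Lambda X|^2.
\]
(For a non-smooth density, apply this to $\sqrt{1-\ep}X+\sqrt\ep Z$, with $Z$ an independent standard Gaussian vector, and let $\ep\to0$.)
\item (Bourgain--Tzafriri \cite{BT}.) There is an absolute $c>0$ such that every $n\times n$ covariance matrix $\Sigma$ with unit diagonal has a principal submatrix $\Sigma'\ge cI$ of size at least $\lfloor cn/\|\Sigma\|\rfloor$.
\item (\cite[Thm.~2]{FFM}.) If $\nu$ is a compactly supported, purely singular spectral measure, then $\log\P(\sup_{[0,T]}|f_\nu|\le u)=o(T)$ for every $u>0$.
\end{enumerate}

Translations act isometrically on $H$. Hence the moving average
\begin{equation}\label{eq:avg}
\bar h(t)=\frac1{2L}\int_{t-L}^{t+L}h
\end{equation}
satisfies $\|\bar h\|\le\|h\|$. Also, $|\int h\,dg|\le\|h\|\,\cE(g)^{1/2}$, and $r*g\in H$ with $\|r*g\|^2=\cE(g)$.

\subsection{Tangent measures}\label{sec:tangent}

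For a measure $\mu$ on $\R$ and $T>0$, let $\mu_T(E)=T\mu(E/T)$. We write $v_\mu$ and $\kappa_\mu$ when $\rho$ is replaced by $\mu$. A change of variables gives
\[
v(TD)=v_{\rho_T}(D),\qquad\kappa(TD)=\kappa_{\rho_T}(D).
\]
A probability measure $\omega$ on $[0,1]$ satisfies $|\wh\omega|^2\ge\cos^2\frac12\ge\frac34$ on $[-1,1]$. Therefore
\begin{equation}\label{eq:kappa}
\kappa(T)\ge\tfrac34\rho_T([-1,1]),\qquad\liminf\kappa(T)\ge\tfrac32\ld,\qquad\limsup\kappa(T)\ge\tfrac32\ud.
\end{equation}

Suppose now that $\ud<\infty$. Then there is $B$ such that every $\mu=\rho_T$ satisfies $\mu([-x,x])\le Bx$ for all $x>0$. This bound implies
\begin{equation}\label{eq:tail}
\int_{|\lm|\ge N}\lm^{-2}\,d\mu\le\int_N^\infty2x^{-3}\mu([-x,x])\,dx\le\frac{2B}N.
\end{equation}
The measures obeying the bound form a vaguely compact metrizable set. By \eqref{eq:tail}, $\mu\mapsto\int\varphi\,d\mu$ is continuous on this set whenever $\varphi$ is continuous and $O(\lm^{-2})$ at infinity.

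Let $\cT$ be the set of \emph{tangent measures}, that is, of vague limit points of $\rho_T$ as $T\to\infty$. It is closed and invariant under $\mu\mapsto\mu_s$, and its members obey the bound with $B=2\ud$. Put
\[
W_\mu(s)=\int\frac{2(1-\cos s\lm)}{\lm^2}\,d\mu(\lm),\qquad\text{so that }\ W_\mu(s)=s\,v_\mu(s)\ \text{ for }s>0.
\]
As tempered distributions, $W_\mu''=2\wh\mu$. Hence $W_\mu$ determines $\mu$, and
\begin{equation}\label{eq:unique}
v_\mu(s)=c\ \text{ for all }s>0\quad\Longleftrightarrow\quad\mu=\tfrac c{2\pi}\Leb.
\end{equation}

\begin{lem}\label{lem:tangent}
Let $\ud<\infty$ and $c\in[0,\infty)$.
\begin{enumerate}[{\rm(i)}]
\item The statements $\rho'(0)=\frac c{2\pi}$, $\cT=\{\frac c{2\pi}\Leb\}$ and $v(T)\to c$ are equivalent.
\item If $\rho_{T_n}\to\frac c{2\pi}\Leb$, then $v(T_nD)\to c$ and $\kappa(T_nD)\to c$ for every domain $D$.
\item $\liminf v(T)\le2N\ld+16\,\ud/N$ for every $N>0$.
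\end{enumerate}
\end{lem}

\begin{proof}
The first equivalence in (i) follows from the symmetry of $\rho$. The second follows from \eqref{eq:unique}, since $v(sT_n)\to v_\mu(s)$ whenever $\rho_{T_n}\to\mu$.

In (ii), $v(T_nD)\to c$ by Plancherel's theorem, and $\kappa\le v$. Let $\omega_n$ be minimizers for $\kappa_{\rho_{T_n}}(D)$. Along any subsequence on which $\omega_n\to\omega$ weakly, $\wh\omega_n\to\wh\omega$ locally uniformly. Thus the lower limit of the energies is at least $\frac c{2\pi}\int|\wh\omega|^2d\lm\ge c/|D|$, by Plancherel and Cauchy--Schwarz.

For (iii), choose $\mu\in\cT$ with $\mu((-N,N))\le2N\ld$. Use $|\wh{\ind_{[0,1]}}|^2\le\min(1,4\lm^{-2})$ and \eqref{eq:tail} with $B=2\ud$ to bound $v_\mu(1)$.
\end{proof}

\section{The centered cost and the wall function}\label{sec:cost}

\subsection{The centered cost}

For an event $E$ determined by a centered Gaussian space $\cG$, define
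\[
J(E)=-\log\inf_{\xi\in\cG}\E[e^\xi;E].
\]
Enlarging $\cG$ does not change $J(E)$, since an independent component of $\xi$ contributes a factor at least $1$. The following properties are immediate.
\begin{itemize}
\item $J(E)\ge-\log\P(E)$, with equality if $E$ is symmetric.
\item $J$ is decreasing in $E$, and $J(E_n)\uparrow J(E)$ when $E_n\downarrow E$.
\item $J(\bigcap E_i)\ge\sum J(E_i)$ for finitely many events determined by orthogonal subspaces of $\cG$.
\end{itemize}

Call $E$ \emph{admissible} if it is a countable intersection of events $\{\xi_j\le c_j\}$, with $\xi_j\in\cG$ and $c_j>0$. A finite such intersection may be identified with a polyhedron $A\subset(\R^n,\gamma)$ having $0$ in its interior. The function $y\mapsto\int_Ae^{\langle y,x\rangle}d\gamma$ is then strictly convex and tends to infinity. At its minimizer $y_A$, the measure
\[
dQ_A=e^{J(A)}e^{\langle y_A,x\rangle}\ind_A\,d\gamma
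\]
is a probability measure with \emph{mean zero}.

\begin{lem}[subadditivity]\label{lem:sub}
If $E_1,E_2$ are admissible, then $J(E_1\cap E_2)\le J(E_1)+J(E_2)$.
\end{lem}

\begin{proof}
We use self-convolution and the central limit theorem, a device due to Ball which underlies \cite{NT}. It suffices to treat polyhedra $A_1,A_2$. Let $p_i=dQ_{A_i}/d\gamma$. We must show that $\int p_1p_2e^{\langle y,x\rangle}d\gamma\ge1$ for every $y$. Define
\[
(\mathsf Sp)(x)=\int p\Big(\frac{x+z}{\sqrt2}\Big)p\Big(\frac{x-z}{\sqrt2}\Big)d\gamma(z),\qquad I_k(y)=\int(\mathsf S^kp_1)(\mathsf S^kp_2)e^{\langle y,x\rangle}d\gamma.
\]
If $p$ is log-concave, then so is $\mathsf Sp$, and the integrand defining it is even and log-concave in $z$. Write $I_k(y)^2$ as a double integral, rotate to the variables $(x,z)$, and apply (T1) in $z$. This gives $I_k(y)^2\ge I_{k+1}(\sqrt2y)$.

Now $(\mathsf S^kp_i)\,d\gamma$ is the law of $2^{-k/2}$ times a sum of $2^k$ independent samples from $Q_{A_i}$. This measure has mean zero and a bounded Lebesgue density. By the local limit theorem there is $c>0$ such that $\mathsf S^kp_i\ge c$ on the unit ball $U$ for all large $k$. As $U$ is symmetric,
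\[
I_0(y)^{2^k}\ge I_k(2^{k/2}y)\ge c^2\gamma(U).
\]
Let $k\to\infty$.
\end{proof}

\begin{lem}[monotonicity]\label{lem:mono}
Let $X,Y$ be independent centered Gaussian vectors in $\R^n$, and let $A$ be a polyhedron with $0$ in its interior. Then $J(X\in A)\le J(X+Y\in A)$.
\end{lem}

\begin{proof}
Choose $y$ minimizing $\E[e^{\langle y,X\rangle};X\in A]$, so that $\E[Xe^{\langle y,X\rangle};X\in A]=0$. The function
\[
G(z)=\log\E[e^{\langle y,X+z\rangle};X+z\in A]
\]
is concave and finite near $0$. By the Cameron--Martin formula, its derivative at $0$ vanishes along the support of $X$. Hence a supergradient $w$ of $G$ at $0$ satisfies $\langle w,X\rangle=0$ almost surely. Replacing $y$ by $y-w$ leaves $G(0)$ unchanged and makes $G\le G(0)$. Then
\[
\E[e^{\langle y,X+Y\rangle};X+Y\in A]=\E e^{G(Y)}\le e^{G(0)}=e^{-J(X\in A)}.\qedhere
\]
\end{proof}

For a bounded set $D$ and any positive function $h$ on $D$, put
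\[
J_\rho(D,h)=J(f_\rho+h\ge0\text{ on }D),
\]
omitting $\rho$ when it is understood. The event is admissible, since it may be tested on a countable dense subset of the graph of $h$. Thus $J_\rho(D,h)$ is the supremum of $J_\rho(S,h)$ over finite $S\subset D$.

This quantity is translation invariant, subadditive in $D$ and decreasing in $h$. It is convex in $h$, being a supremum of convex functions by Pr\'ekopa's theorem. By Lemma~\ref{lem:mono} it increases with $\rho$. Together with Lemma~\ref{lem:sub}, this gives for $\delta>0$
\begin{equation}\label{eq:triangle}
\rho_1\le\rho_2+\nu\quad\Longrightarrow\quad J_{\rho_1}(D,h+\delta)\le J_{\rho_2}(D,h)+J_\nu(D,\delta).
\end{equation}

\begin{lem}[removing the mean]\label{lem:mean}
Let $E=\{f\ge\ell\text{ on }D\}$.
\begin{enumerate}[{\rm(i)}]
\item If $b\in H$ and $b>\ell$ on $D$, then $-\log\P(E)\le\frac12\|b\|^2+J(D,b-\ell)$.
\item If $\P(E)>0$, then $b(t)=\E[f(t)\mid E]$ lies in $H$ and satisfies $b\ge\ell$ on $D$. Moreover, $-\log\P(E)\ge\frac12\|b\|^2+J(D,b-\ell+\delta)$ for every $\delta>0$.
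\end{enumerate}
\end{lem}

\begin{proof}
If $b=\E[f(\cdot)\eta]$ with $\eta\in\cG$, the Cameron--Martin formula gives
\[
\E[e^{\xi-\eta};\ f+b\ge\ell\text{ on }D]=e^{\|b\|^2/2}\,\E[e^{\xi-\E\xi\eta};E],\qquad\xi\in\cG.
\]
For (i), take $\xi=0$. For (ii), let $\eta$ be the orthogonal projection of $\ind_E/\P(E)$ onto $\cG$. Then $\E\xi\eta=\E[\xi\mid E]$. By Jensen's inequality, the right side is at least $e^{\|b\|^2/2}\P(E)$ for all $\xi$.
\end{proof}

\subsection{The wall function}

The function $T\mapsto J([0,T],u)$ is non-decreasing and subadditive. It is at most $-\log\P(\sup_{[0,T]}|f|\le u)$, which is finite by sample continuity. Hence the limit \eqref{eq:F} exists, and
\begin{equation}\label{eq:Fupper}
F(u)=\inf_{T>0}\frac{J([0,T],u)}T\le-\log\P\Big(\sup_{[0,1]}|f|\le u\Big).
\end{equation}
Thus $F$ is convex, non-increasing, finite on $(0,\infty)$, and tends to $0$ at infinity. By convexity, the convergence in \eqref{eq:F} is locally uniform on $(0,\infty)$. By \eqref{eq:triangle}, $F_{\rho_1}(u+\delta)\le F_{\rho_2}(u)+F_\nu(\delta)$ whenever $\rho_1\le\rho_2+\nu$.

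\begin{lem}[smoothing]\label{lem:smooth}
If $h$ is positive and continuous on a compact interval $I$, then
\[
J(I,h)\ge|I|\,F\Big(\frac1{|I|}\int_Ih\Big).
\]
\end{lem}

\begin{proof}
Take $I=[0,L]$. Let $m$ be the average of $h$, and let $h^*$ be the $L$-periodic extension of $h|_{[0,L)}$. By subadditivity, for $0\le s<L$,
\[
J([0,nL],h^*(\cdot+s))\le(n+1)J(I,h).
\]
Given $\ep>0$, for large $k$ the average of the functions $h^*(\cdot+jL/k)$, $0\le j<k$, is everywhere at most $m+\ep$. Convexity gives $J([0,nL],m+\ep)\le(n+1)J(I,h)$. Let $n\to\infty$, and then $\ep\to0$.
\end{proof}

\begin{lem}[finite range approximation]\label{lem:approx}
For every $\delta>0$ there are spectral measures $\sigma,\nu$ of continuous processes, with $\wh\sigma$ compactly supported, such that
\[
\rho\le\sigma+\nu,\qquad\sigma\le\rho_\ac+\nu,\qquad F_\nu(\delta)<\delta.
\]
Consequently $F_\rho=F_{\rho_\ac}$. In particular, $F=0$ on $[0,\infty)$ if $\rho_\ac=0$.
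\end{lem}

\begin{proof}
Let $\nu_1$ be the restriction of $\rho$ to $\{|\lm|>K\}$. Apply the It\^o--Nisio theorem to the decomposition of $f$ into independent frequency bands. It shows that $\sup_{[0,1]}|f_{\nu_1}|\to0$ in probability as $K\to\infty$. By \eqref{eq:Fupper}, we may fix $K$ with $F_{\nu_1}(\delta/3)<\delta/3$.

Write $\rho-\nu_1=\nu_2+w\,d\lm$, with $\nu_2$ singular. By (T5), $F_{\nu_2}(\delta/3)=0$.

Take an even Schwartz probability density $\varphi$ with $\wh\varphi$ compactly supported, and let $\varphi_s=s^{-1}\varphi(\cdot/s)$. Put $\sigma=(w*\varphi_s)\,d\lm$ and $\nu_3=|w-w*\varphi_s|\,d\lm$. Then
\[
\E\sup_{[0,1]}f_{\nu_3}^2\le2\int(1+\lm^2)\,d\nu_3\longrightarrow0\qquad(s\to0).
\]
So $F_{\nu_3}(\delta/3)<\delta/3$ for small $s$, and $\nu=\nu_1+\nu_2+\nu_3$ has the required properties. Finally,
\[
F_{\rho_\ac}(u+2\delta)\le F_\rho(u+2\delta)\le F_{\rho_\ac}(u)+2\delta,
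\]
and we let $\delta\to0$.
\end{proof}

\begin{lem}\label{lem:Flower}
If $\rho_\ac\ne0$, then $F$ is positive and strictly decreasing on $(0,\infty)$, and $F(0)=\infty$. Moreover, there is $C$ such that $F(u)\ge e^{-Cu^2}$ and $a(u)\ge e^{-Cu^2}$ for all large $u$.
\end{lem}

\begin{proof}
We have $\rho\ge\rho_0:=c\ind_E\,d\lm$ for some $c>0$ and some symmetric $E\subset[-K,K]$ of positive measure. By Parseval's identity, the covariance matrices of $f_{\rho_0}$ on subsets of $\frac\pi K\Z$ have norm at most $2Kc$. By (T4), there are $\alpha,s>0$ such that, for large $T$, the covariance matrix of $f$ on some set of at least $\alpha T$ points in $[0,T]$ dominates $s^2I$. Lemma~\ref{lem:mono} gives $F(u)\ge\alpha J(Z\ge-u/s)$, where $Z\sim\mathcal N(0,1)$. The choices $\xi=0$ and $\xi=-Z/x$ show that
\[
J(Z\ge-x)\ge\max\Big\{\P(Z<-x),\ \log\frac{\sqrt{2\pi}}{ex}\Big\}.
\]
This proves the assertions on $F$, since a positive convex function tending to $0$ is strictly decreasing. By (T2) and \eqref{eq:Fupper}, there is $M>1$ with $F(Mu)\le\frac12F(u)$ for large $u$. Convexity then gives $a(u)\ge F(u)/(2Mu)$.
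\end{proof}

\section{Proof of the variational formula}\label{sec:var}

We show that each inequality of Theorem~\ref{thm:var} holds for all sufficiently large $L$. A bar denotes the average \eqref{eq:avg}.

\subsection{The upper bound}

Choose $M>0$ with $F(M)\le\ep/4$. Then choose $R$ such that
\[
J([0,T],u)\le T(F(u)+\ep/4)\qquad\text{for }T\ge R,\ \ u\in[\ep/4,M+1].
\]
Let $L\ge\max(R,4MR/\ep)$. Take $h\in H$ and put $k=h-\ell-\ep$. We may assume that $\int_{D_{+L}}F(k)<\infty$, so that $k\ge0$ on $D_{+L}$.

Let $q=\overline{\min(k,M)}$. On each component of $D$ we have $0\le q\le M$ and $|q'|\le M/(2L)$. By Jensen's inequality,
\[
\int_DF(q)\le\int_{D_{+L}}F(k)+\tfrac\ep4|D|.
\]
Partition $D$ into intervals $I$ with lengths in $[R,2R]$, and set $u_I=\max_Iq+\ep/4$. On $I$ the oscillation of $q$ is at most $\ep/4$, so
\[
q\le u_I\le q+\ep/2\le\bar h-\ell-\ep/2.
\]
Apply Lemma~\ref{lem:mean}(i) at level $\ell+\ep/2$ with $b=\bar h$, and then Lemma~\ref{lem:sub}. This yields
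\[
-\log\cP^\ell(D)\le\tfrac12\|\bar h\|^2+\sum_IJ(I,u_I)\le\tfrac12\|h\|^2+\int_{D_{+L}}F(k)+\tfrac\ep2|D|.
\]
Take the infimum over $h$.

\subsection{The lower bound}

Let $\delta=\ep/3$ and take $\sigma,\nu$ from Lemma~\ref{lem:approx}, with $\wh\sigma(t)=0$ for $|t|\ge R$. Let $L$ be so large that $\frac{2L}{2L+R}\ge1-\ep$, and that $J_\nu([0,T],\delta)\le\delta T$ for $T\ge2L$.

We may assume that $\cP^\ell(D)>0$. Take $b$ from Lemma~\ref{lem:mean}(ii) and put $k=b-\ell+2\delta$. By that lemma and \eqref{eq:triangle},
\[
-\log\cP^\ell(D)\ge\tfrac12\|b\|^2+J_\rho(D,k-\delta)\ge\tfrac12\|b\|^2+J_\sigma(D,k)-\delta|D|.
\]
For $s\in[0,2L+R)$, consider the intervals $[t-L,t+L]$ with $t\in(s+(2L+R)\Z)\cap D_{-L}$. The restrictions of $f_\sigma$ to these intervals are independent. Lemma~\ref{lem:smooth} therefore gives
\[
J_\sigma(D,k)\ge\sum_t2L\,F_\sigma(\bar k(t)).
\]
Average over $s$, and use $F_\sigma(u)\ge F_\rho(u+\delta)-\delta$. We obtain
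\[
-\log\cP^\ell(D)\ge\tfrac12\|\bar b\|^2+(1-\ep)\int_{D_{-L}}F_\rho(\bar b-\ell+\ep)-2\delta|D|,
\]
which completes the proof of Theorem~\ref{thm:var}.\qed

\medskip
Since $V^\ell(D)$ increases with $D$, we may use the theorem in the following form. For a fixed domain $D$, fixed small $\ep,\eta>0$, and all large $T$,
\begin{equation}\label{eq:transfer}
(1-\ep)\frac{V^{\ell-\ep}(TD_{-\eta})}{T|D|}-\ep\ \le\ \theta^\ell(TD)\ \le\ \frac{V^{\ell+\ep}(TD_{+\eta})}{T|D|}+\ep.
\end{equation}
Note also that $V^\ell(D)$ is non-negative, non-decreasing and convex in $\ell$. Hence an upper bound on $V^{\ell_1}(TD)/T$, uniform in $T$, makes these functions uniformly Lipschitz near each $\ell<\ell_1$.

\section{Existence and vanishing of the exponent}\label{sec:exist}

\subsection{Comparison with white noise}

Recall $\Theta$ from \eqref{eq:Theta}. We will often assume that
\begin{equation}\label{eq:N}
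\rho_\ac\ne0\quad\text{or}\quad\ell>0.
\end{equation}

\begin{lem}\label{lem:Theta}
On the levels satisfying \eqref{eq:N}, the map $(\ell,c)\mapsto\Theta^\ell(c)\in[0,\infty]$ is jointly continuous for $c\in[0,\infty]$. It is strictly decreasing in $c$, and finite for $c>0$.
\end{lem}

\begin{proof}
If $\rho_\ac=0$, then $\Theta^\ell(c)=\ell^2/(2c)$. Otherwise $F:\R\to[0,\infty]$ is continuous by Lemma~\ref{lem:Flower}. For $c<\infty$, the function $\Theta$ is upper semicontinuous as an infimum of continuous functions. It is lower semicontinuous because a bound on $\Theta$ bounds the minimizing $x$. Continuity at $c=\infty$ follows from $F(u)\to0$.

For $0<c<\infty$ the infimum is finite and positive. It is attained at some $x>0$, because either $F(-\ell)=\infty$ or $a(-\ell)>0$. Increasing $c$ while keeping this $x$ strictly decreases the value.
\end{proof}

\begin{lem}\label{lem:sandwich}
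For all $\ell$ and $D$, we have $\Theta^\ell(v(D))\le V^\ell(D)/|D|\le\Theta^\ell(\kappa(D))$.
\end{lem}

\begin{proof}
If $\|h\|^2=x^2|D|$, then the average of $h$ over $D$ is at most $x\sqrt{v(D)}$. Jensen's inequality gives the lower bound.

For the upper bound, let $\omega$ minimize the energy on $D$. If $\cE(\omega)=0$, use $h=0$. Otherwise, the first variation shows that $r*\omega\ge\cE(\omega)$ on $D$. So $h=x\sqrt{|D|/\cE(\omega)}\;r*\omega$ satisfies $\|h\|^2=x^2|D|$ and $h\ge x\sqrt{\kappa(D)}$ on $D$.
\end{proof}

Combine these lemmas with \eqref{eq:transfer}, and let $\ep,\eta\to0$. Under \eqref{eq:N} we obtain
\begin{equation}\label{eq:bounds}
\begin{aligned}
\Theta^\ell(\limsup v(T))&\le\liminf\theta^\ell(T)\le\Theta^\ell(\limsup\kappa(T)),\\
\Theta^\ell(\liminf v(T))&\le\limsup\theta^\ell(T)\le\Theta^\ell(\liminf\kappa(T)).
\end{aligned}
\end{equation}
The same argument, with Lemma~\ref{lem:tangent}(ii) applied to $D_{\pm\eta}$, gives the following.

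\begin{prop}\label{prop:white}
Assume \eqref{eq:N} and $\ud<\infty$. If $T_n\to\infty$ and $\rho_{T_n}\to\frac c{2\pi}\Leb$, then $\theta^\ell(T_nD)\to\Theta^\ell(c)$ for every domain $D$.
\end{prop}

\subsection{Proof of Theorem~\ref{thm:deg}}

\textbf{Part (I).} If $\kappa(T)\to\infty$, then $\theta^\ell=0$ by \eqref{eq:bounds}.

Conversely, suppose that $\kappa(T)\le C$ for arbitrarily large $T$. For such $T$, let $\omega$ minimize the energy on $[0,T]$, and put $g=\omega*\ind_{[0,T]}$. This function is supported on $[0,2T]$ and satisfies
\[
0\le g\le1,\qquad\int g=T,\qquad\cE(g\,dt)\le CT.
\]
If $\|h\|^2=x^2T$, Jensen's inequality gives
\[
\int_0^{2T}F(h-\ell)\ge\int gF(h-\ell)\ge TF(x\sqrt C-\ell).
\]
Hence $V^\ell([0,2T])\ge T\Theta^\ell(C)$ for every $\ell$. By \eqref{eq:transfer}, $\limsup\theta^\ell(T)\ge\frac13\Theta^\ell(C)>0$.

\medskip\noindent\textbf{Part (II).} Here $F=0$ on $[0,\infty)$, so $V^\ell=0$ for $\ell<0$. Let $\ell>0$. If $h\ge\ell$ on $D$, then $\ell\le\|h\|\cE(\omega)^{1/2}$ for every probability measure $\omega$ on $D$. With Lemma~\ref{lem:sandwich}, this shows that $V^\ell(D)=\ell^2|D|/(2\kappa(D))$. By \eqref{eq:transfer}, $\theta^\ell(T)$ and $\ell^2/(2\kappa(T))$ have the same lower and upper limits. The last assertion follows by letting $\ell\downarrow0$.\qed

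\subsection{An example of vanishing without a density}\label{sec:example}

We verify Remark~\ref{rmk:zero}. For $k\ge2$, let $m_k$ be the minimum of $\int_1^2|\wh\omega|^2d\lm$ over probability measures $\omega$ on $[0,k^2]$. By compactness and analyticity, $m_k>0$. Choose $\lm_k<1/(2k)$ decreasing so fast that the intervals $[\lm_k^3,2\lm_k]$ are disjoint and $m_k\lm_k^{-1/2}\to\infty$. Define an even density $w$, supported on $[-1,1]$, by
\[
w(\lm)=\begin{cases}k,&\lm_k^3\le\lm<\lm_k/k^2,\\0,&\lm_k/k^2\le\lm\le\lm_k,\\\lm^{-1/2},&\text{elsewhere on }(0,1].\end{cases}
\]
Then $\rho([0,\lm_k])\le2\lm_k^{3/2}+\lm_k/k$, so $\ld=0$.

Suppose first that $1/T$ lies in none of the intervals $[\lm_k/k^2,2\lm_k]$. Then $w$ does not vanish on $[\frac1{2T},\frac1T]$, and its infimum there tends to infinity with $T$. So does $\kappa(T)$, by \eqref{eq:kappa}. If instead $1/T\in[\lm_k/k^2,2\lm_k]$, then $\frac12\le T\lm_k\le k^2$. The frequencies in $[\lm_k,2\lm_k]$ alone give $\kappa(T)\ge\frac12(2\lm_k)^{-1/2}m_k$. Thus $\kappa(T)\to\infty$, and all exponents vanish.

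\section{Necessity at a single level}\label{sec:single}

In this section we prove Theorem~\ref{thm:single}. Assume \eqref{eq:N}, and let $\theta=\theta^\ell\in(0,\infty]$.

\subsection{The densities are comparable}

By \eqref{eq:bounds} and Lemma~\ref{lem:Theta}, there is a unique $c\in[0,\infty)$ with $\Theta^\ell(c)=\theta$, and
\[
\limsup\kappa(T)\le c\le\liminf v(T).
\]
Thus $\frac32\ud\le c<\infty$ by \eqref{eq:kappa}. Lemma~\ref{lem:tangent}(iii) with $N=64/3$ now gives $\frac32\ud\le\frac{128}3\ld+\frac34\ud$. Hence $\ud\le57\,\ld$.

\subsection{Proof of Part (I)}

Both parts rely on the following observation.

\begin{lem}\label{lem:rigid}
In the present setting, suppose that for each $\mu\in\cT$ the function $W_\mu$ is convex or concave on $(0,\infty)$. Then $\rho'(0)$ exists.
\end{lem}

\begin{proof}
Let $\mu\in\cT$. Since $W_\mu(0+)=0$, the bounded function $v_\mu(s)=W_\mu(s)/s$ is monotone. Denote its limits at $0$ and $\infty$ by $c_0$ and $c_\infty$.

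Any limit point $\mu'$ of $\mu_s$ as $s\to0$ belongs to $\cT$ and satisfies $v_{\mu'}\equiv c_0$. By \eqref{eq:unique}, $\mu'=\frac{c_0}{2\pi}\Leb$. Proposition~\ref{prop:white} gives $\Theta^\ell(c_0)=\theta$, so $c_0=c$. In the same way $c_\infty=c$. Monotonicity forces $v_\mu\equiv c$, and therefore $\cT=\{\frac c{2\pi}\Leb\}$.
\end{proof}

We have $W_{\rho_T}''(s)=2Tr(Ts)$. If $\liminf t\,r(t)\ge0$, this is at least $-o(1)$ locally uniformly in $s>0$. So $W_\mu$ is convex on $(0,\infty)$ for all $\mu\in\cT$. If $\limsup t\,r(t)\le0$, it is concave. Lemma~\ref{lem:rigid} proves Part (I).

\subsection{Proof of Part (II)}

If $\ud=0$ there is nothing to prove. Otherwise $c>0$ and $\ld>0$, so $\theta<\infty$ and $\liminf\kappa(T)>0$. We will show that $\wh\mu\ge0$ on $(0,\infty)$ for every $\mu\in\cT$.

\medskip\noindent\textbf{Step 1: additivity.} Apply Lemma~\ref{lem:sandwich} to the convex hull of $TD$. It gives $V^{\ell+1}(TD)=O(T)$, so $V^{\ell'}(TD)/T$ is uniformly Lipschitz in $\ell'$ near $\ell$. Now use \eqref{eq:transfer} and the hypothesis for the domains $D_{\pm\eta}$, and let $\ep,\eta\to0$. We find that
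\begin{equation}\label{eq:additive}
V^\ell(TD)=\theta T|D|+o(T)\qquad\text{whenever $D$ has at most two components.}
\end{equation}

\noindent\textbf{Step 2: a dual optimizer.} Fix $\delta>0$, and let $I=[0,\delta T]$ with $T$ large. The functional $\Psi(k)=\int_IF(k-\ell)$ on $C(I)$ is convex, and is finite and continuous at every $k>\ell$. Since $\kappa(I)>0$, some element of $H$ exceeds $\ell$ on $I$. Fenchel--Rockafellar duality therefore provides a finite signed measure $g$ on $I$ such that
\begin{equation}\label{eq:dual}
\Psi(k)+\int k\,dg\ge V^\ell(I)+\tfrac12\cE(g)\qquad\text{for all }k\in C(I).
\end{equation}
As $\Psi$ is non-increasing, $g$ is non-negative. Let $M=g(I)$, and fix $m>\max(\ell,0)$ with $F(m-\ell)\le\theta/4$. Taking $k\equiv m$ in \eqref{eq:dual} and using \eqref{eq:additive}, we get for large $T$
\begin{equation}\label{eq:mass}
M\ge\frac{\theta\delta T}{2m},\qquad\cE(g)\le2mM.
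\end{equation}

\noindent\textbf{Step 3: two intervals.} Fix $t>\delta$, and let $I',g'$ be the translates of $I,g$ by $tT$. Adding \eqref{eq:dual} to its translate shows that, for every $h\in H$,
\begin{align*}
\tfrac12\|h\|^2+\int_{I\cup I'}F(h-\ell)&\ge2V^\ell(I)+\cE(g)+\tfrac12\|h\|^2-\int h\,d(g+g')\\
&\ge2V^\ell(I)+\cE(g)-\tfrac12\cE(g+g').
\end{align*}
Let $\omega_T$ be the image of $g/M$ under $x\mapsto x/T$, a probability measure on $[0,\delta]$. Then
\[
\tfrac12\cE(g+g')-\cE(g)=\frac{M^2}T\,C_T(t),\qquad\text{where }\ C_T(t)=\int|\wh\omega_T(\lm)|^2\cos(t\lm)\,d\rho_T(\lm).
\]
Hence $\frac{M^2}TC_T(t)\ge2V^\ell(I)-V^\ell(I\cup I')$, and the right side is $o(T)$ by \eqref{eq:additive}. By \eqref{eq:mass},
\[
\liminf_{T\to\infty}C_T(t)\ge0\quad(t>\delta),\qquad\sup_t|C_T(t)|\le\frac{T\cE(g)}{M^2}\le\frac{4m^2}{\theta\delta}.
\]

\noindent\textbf{Step 4: passing to a tangent measure.} Let $\varphi\ge0$ be smooth and compactly supported in $(0,\infty)$, and put $\tilde\varphi(\lm)=\int\varphi(t)\cos(t\lm)\,dt$. Take $\delta$ smaller than all points of its support. Fatou's lemma gives
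\[
\liminf_{T\to\infty}\int|\wh\omega_T|^2\tilde\varphi\,d\rho_T\ge0.
\]
Now $0\le1-|\wh\omega_T(\lm)|^2\le\delta^2\lm^2$, and $\int\lm^2|\tilde\varphi|\,d\rho_T\le C_\varphi$ uniformly in $T$. So $\int\tilde\varphi\,d\mu\ge-C_\varphi\delta^2$ for every $\mu\in\cT$. Letting $\delta\to0$ shows that $W_\mu''=2\wh\mu\ge0$ on $(0,\infty)$. Lemma~\ref{lem:rigid} completes the proof of Theorem~\ref{thm:single}.\qed

\section{Necessity at low levels}\label{sec:low}

Throughout this section $\rho_\ac\ne0$. At level $-u$, with $u$ large, we use shifts of size comparable to $a(u)$. The main task is to show that $F$ is nearly affine on that scale. Put
\[
\Delta_u(x)=F(u+x)-F(u)+a(u)x\ \ge0.
\]

\begin{prop}\label{prop:flat}
For every $C>0$, we have $\sup_{|x|\le Ca(u)}\Delta_u(x)=o(a(u)^2)$ as $u\to\infty$.
\end{prop}

\subsection{Dilations of the centered cost}

\begin{lem}\label{lem:dil}
Let $X,Y$ be independent centered Gaussian vectors indexed by a finite set $S$. Assume that the covariance of $X$ has rank at most $k$. For $u>0$, put
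\[
\phi(s,t)=J(e^sX+e^tY\ge-u\text{ on }S).
\]
Then $\phi$ is convex on $\R^2$ and non-decreasing in $t$. Moreover, for some $p\in\R$,
\begin{equation}\label{eq:semi}
\phi(s,0)\le\phi(0,0)+ps+2ks^2,\qquad|s|\le\tfrac12.
\end{equation}
\end{lem}

\begin{proof}
Monotonicity follows from Lemma~\ref{lem:mono}. Write $X$ and $Y$ as linear images of standard Gaussian vectors in $\R^k$ and $\R^{k'}$. For a suitable polyhedron $A\subset\R^{k+k'}$ we then have $\phi=\max_y\phi_y$, where
\[
\phi_y(s,t)=ks+k't+\text{const}-\log\int_A\exp\Big(\langle y,x\rangle-\tfrac12e^{-2s}|x_1|^2-\tfrac12e^{-2t}|x_2|^2\Big)dx.
\]
The maximizer $y$ is unique and non-degenerate, so $\phi$ is smooth by the implicit function theorem.

By rescaling $A$, it suffices to check the Hessian at $(0,0)$. There $\phi-\phi_{y_A}$ has a minimum. The second derivative of $\phi_{y_A}$ in the direction $(\alpha,\beta)$ equals
\[
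2\E_{Q_A}|\Lambda x|^2-\var_{Q_A}\langle\Lambda x,x\rangle,\qquad\Lambda=\operatorname{diag}(\alpha I_k,\beta I_{k'}).
\]
This is non-negative by (T3), since $Q_A$ has mean zero. Convexity follows.

Next let $q=\E_{Q_A}|x_1|^2$, so that $q\le k$ by (T3). Jensen's inequality under $Q_A$ gives, for every $y$,
\[
\phi_y(s,0)\le\phi(0,0)+ks+\tfrac12(e^{-2s}-1)q.
\]
Since $\frac12(e^{-2s}-1)\le-s+2s^2$ for $|s|\le\frac12$, we obtain \eqref{eq:semi} with $p=k-q$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:flat}}

For an integer $N\ge1$, let
\[
f_N(t)=f(t)-f(\lfloor Nt\rfloor/N),\qquad\psi_N(x)=-\log\P\Big(\sup_{[0,1)}|f_N|\le x\Big).
\]

\noindent\textbf{Step 1: a difference inequality.} We claim that for $u>0$, $0<\ep\le1$ and $0<\delta\le\frac18$,
\begin{equation}\label{eq:diff}
F(ue^{-\delta})-F(u)\le(1+\ep)\big(F(u)-F(ue^\delta)\big)+14N\delta^2+\delta\,\psi_N(\ep u/6).
\end{equation}
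Let $T$ be a positive integer, and let $S\subset[0,T)$ be a finite set containing the grid $\frac1N\Z\cap[0,T)$. On $S$, write $f=X+Y$, where $X$ is the conditional expectation of $f$ given its values on the grid. Apply Lemma~\ref{lem:dil} with $k=NT$. Note that $\phi(s,s)=J(S,ue^{-s})$, and write $\phi_0=\phi(0,0)$.

With $\delta'=\frac{1+\ep}{1-\delta}\delta\le\frac12$, we have $(\delta,\delta)=(1-\delta)(\delta',0)+\delta(-\ep,1)$. Convexity and \eqref{eq:semi} give
\[
\phi(\delta,\delta)-\phi_0\le(1+\ep)p\delta+10k\delta^2+\delta\big(\phi(-\ep,1)-\phi_0\big).
\]
Monotonicity and \eqref{eq:semi} give $p\delta\le\phi_0-\phi(-\delta,-\delta)+2k\delta^2$.

It remains to bound $\phi(-\ep,1)$. We have $e^{-\ep}X+eY=e^{-\ep}f+(e-e^{-\ep})Y$. This is at least $-u$ wherever $f\ge-u$ and $|Y|\le\ep u/6$. By Lemma~\ref{lem:sub},
\[
\phi(-\ep,1)-\phi_0\le-\log\P\Big(\max_S|Y|\le\ep u/6\Big).
\]
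The vector $f_N-Y$ is a linear function of the grid values, and so is independent of $Y$. By Anderson's inequality and (T1), the right side is at most $T\psi_N(\ep u/6)$.

Combine the three estimates. Let $S$ increase to a dense set, divide by $T$, and let $T\to\infty$. This proves \eqref{eq:diff}.

\medskip\noindent\textbf{Step 2: choice of parameters.} Fix $\ep$ and write $a=a(u)$, which tends to $0$ as $u\to\infty$. The variance of $f_N$ tends to $0$ uniformly as $N\to\infty$. By (T2) and Lemma~\ref{lem:Flower}, we may therefore fix $N$ such that $\psi_N(\ep u/6)\le a$ for all large $u$.

Take $\delta=2Ca/u$, and put $x_+=u(e^\delta-1)$ and $x_-=u(1-e^{-\delta})$. Both are $(2C+o(1))a$. In terms of $\Delta_u$, inequality \eqref{eq:diff} becomes
\[
\Delta_u(-x_-)+(1+\ep)\Delta_u(x_+)\le a(x_+-x_-)+\ep ax_++14N\delta^2+\delta a=(2C\ep+o(1))a^2.
\]
The function $\Delta_u$ is convex and non-negative, and $[-Ca,Ca]\subset[-x_-,x_+]$ for large $u$. Since $\ep$ is arbitrary, the proposition follows.\qed

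\subsection{Proof of Theorem~\ref{thm:gap}}

Write $a=a(u)$. Since $F(u+h)\ge F(u)-ah$, we have
\[
\frac{V^{-u}([0,T])}T\ge F(u)+\frac1T\inf_{h\in H}\Big\{\tfrac12\|h\|^2-a\int_0^Th\Big\}=F(u)-\tfrac12a^2v(T).
\]
For the opposite bound, fix $N$. Let $\xi\in\cG$ be the part of $\int_0^Tf$ carried by the frequencies $|\lm|<N/T$, and let $v_N=\E\xi^2/T$. With $B$ as in Section~\ref{sec:tangent}, \eqref{eq:tail} gives $0\le v(T)-v_N\le8B/N$. The function $h(t)=a\E[f(t)\xi]$ satisfies
\[
\|h\|^2=a^2Tv_N,\qquad\int_0^Th=aTv_N,\qquad|h|\le aT\rho([-N/T,N/T])\le BNa.
\]
Therefore
\[
\frac{V^{-u}([0,T])}T\le F(u)-\tfrac12a^2v(T)+\frac{4B}Na^2+\sup_{|x|\le BNa}\Delta_u(x).
\]
Use Proposition~\ref{prop:flat}, and then let $N\to\infty$. We conclude that, as $u\to\infty$ and uniformly in $T$,
\[
\frac{V^{-u}([0,T])}T=F(u)-\tfrac12a^2\big(v(T)+o(1)\big).
\]
Finally, $V^\ell([0,T])/T\le F(-\ell)<\infty$ for $\ell<0$. So these functions are uniformly Lipschitz in $\ell$ near $-u$. By \eqref{eq:transfer}, $\theta^{-u}(T)$ and $V^{-u}([0,T])/T$ have the same lower and upper limits as $T\to\infty$.\qed

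\subsection{Proof of Theorem~\ref{thm:main}}

Assume (a). By Proposition~\ref{prop:white} and Lemma~\ref{lem:Theta}, for all $\ell$ and all domains $D$,
\[
\theta^\ell(TD)\longrightarrow\Theta^\ell(2\pi\rho'(0))>0.
\]
This gives (b) and (d). The limit is finite if $\rho'(0)>0$. If $\rho'(0)=0$ it equals $F(-\ell)$, which is finite exactly when $\ell<0$.

The implication (b)$\Rightarrow$(c) is trivial, and (d)$\Rightarrow$(a) is Theorem~\ref{thm:single}(II).

Assume (c). Theorem~\ref{thm:single} shows that $\ud<\infty$, so $v(T)$ is bounded. Apply Theorem~\ref{thm:gap} along a sequence of levels $-u\to-\infty$ at which the exponent exists. Subtracting its two formulas and dividing by $a(u)^2>0$ gives $\liminf v(T)=\limsup v(T)$. By Lemma~\ref{lem:tangent}(i), $\rho'(0)$ exists and is finite.\qed

\end{document}
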